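\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[Stability for the identification problem]{An energy proof of stability for the identification problem in SPECT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stefanov's theorem on local uniqueness and H\"older stability in the simultaneous recovery of the attenuation and the source from the attenuated X-ray transform in the plane. One integration by parts on the Fourier side replaces the propagation of singularities and the global parametrix. The perturbations have to be supported in a non-trapping set, but no pseudo-convexity is needed. Five derivatives are enough, and we obtain a Lipschitz estimate as well.
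\end{abstract}

\maketitle

\section{Introduction}
Given an attenuation $a$ and a source $f$, both compactly supported in the plane, the attenuated X-ray transform is
\[
X_af(x,\theta)=\int e^{-Ba(x+t\theta,\theta)}f(x+t\theta)\,\d t,\qquad
Ba(x,\theta)=\int_0^\infty a(x+t\theta)\,\d t,
\]
where $x\in\R^2$, $\theta\in S^1$. The \emph{Identification Problem} asks whether $X_af$ determines the pair $(a,f)$. It models Single Photon Emission Computerized Tomography (SPECT) when there is no separate transmission scan to supply $a$.

For a known $a$, there are inversion formulas \cite{ABK,N}. The case of an unknown constant attenuation is treated in \cite{So}. Piecewise constant attenuations are studied in \cite{HR1,HR2}, and a model with coefficients constant on known disks in \cite{HHHJR}. In general, uniqueness fails, as radial pairs show \cite{S}. The basic positive result for smooth perturbations is due to Stefanov \cite[Theorem~5.1]{S}. He associated a Hamiltonian flow with a background $(a_0,f_0)$, and proved uniqueness and H\"older stability near that background if the linearization is injective and the perturbations are supported in a compact subset of a domain pseudo-convex for the flow.

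The main difficulty is that the linearization is not elliptic. Its inversion loses a derivative, so a small change of the weights is not a small error in the stability estimate. In \cite{S}, the problem is reduced to a pseudo-differential system of real principal type, to which the propagation of singularities theorem and the global parametrix of Duistermaat and H\"ormander \cite{DH} are applied. One then follows the dependence of the parametrix on the weights, corrects it by an operator of finite rank, and passes to the non-linear problem by the abstract theorem in \cite{SU}. We do not know of another proof.

We argue as follows. The Fourier transform turns the data along the two orientations of each line into a $2\times2$ system with a matrix $M$. We pair that system with a second one, whose matrix is the cofactor matrix of $M$ times a scalar function increasing along the flow. After an integration by parts, the imaginary part of the pairing becomes a quadratic form \emph{bounded} on $L^2$, with a symbol positive on the kernel of $M$. This form depends continuously on the weights in the operator norm, so the loss of a derivative no longer interferes with perturbations. The non-linear problem needs no further theory, because the difference of two data sets is exactly a transform of the same type. The only tools are the Plancherel theorem, the flow of a vector field, and weak compactness in $L^2$.

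The ideas we combine are classical. The pairing is a version of the multiplier method of Friedrichs \cite{F} and of H\"ormander's positive commutator method \cite{H}. Escape functions appear in \cite{DH,MRS}, and the use of commutator estimates and weak compactness to perturb a non-elliptic problem appears in Vasy's work \cite{V}. Lemma~\ref{lem_forms} is a small part of the calculus of Kohn and Nirenberg \cite{KN}. The matrix $M$, the flow, and the identity in Section~\ref{sec_lin} come from \cite{S}. Everything we use is proved below.

The linear estimate is in Section~\ref{sec_gen}, and the main result is Theorem~\ref{thm_main}. It states explicitly one regularity property of the background that \cite{S} uses but does not list as a hypothesis; see Section~\ref{sec_reg}. Numbered references to \cite{S} follow the arXiv version of May 2011.

\section{Preliminaries}
\subsection{The transport equation}
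Attenuations and sources are real, compactly supported, and integrable along lines. To a pair $(a,f)$ we associate
\begin{equation}\label{u}
u(x,\theta)=\int_{-\infty}^0e^{-\int_t^0a(x+s\theta)\,\d s}f(x+t\theta)\,\d t .
\end{equation}
Along each line, $(\theta\cdot\partial_x+a)u=f$. Also, $u=0$ for $x\cdot\theta\ll0$, and $u=X_af$ for $x\cdot\theta\gg0$.

\subsection{Weighted transforms and functional spaces}
Let $\theta^\perp=(-\theta_2,\theta_1)$, and let $\vartheta$ be the polar angle of $\theta$. We identify the set $Z$ of directed lines $t\mapsto p\theta^\perp+t\theta$ with $\R\times S^1\ni(p,\theta)$. For a row of real weights $w=(w_1,w_2)$ and a column $g=(g_1,g_2)^T$, set
\[
\I_wg(p,\theta)=\int w(p\theta^\perp+t\theta,\theta)\,g(p\theta^\perp+t\theta)\,\d t .
\]
The norm in $H^s(Z)$ is $\|(1-\partial_p^2)^{s/2}h\|_{L^2(\R\times S^1)}$. Our functions $h$ vanish for $p$ outside a fixed interval, so this is equivalent to the norm defined by Fourier series in \cite{S}.

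We fix a compact set $K\subset\R^2$ and denote by $L^2(K)$ the space of $g\in L^2(\R^2;\mathbf{C}^2)$ vanishing outside $K$. Norms without a subscript are $L^2$ norms. When no domain is indicated, $C^k$ consists of globally defined functions with bounded continuous derivatives up to order $k$.

\subsection{Quadratic forms}
We regard a function of $\theta$ as a function of $\xi\in\R^2\setminus0$, homogeneous of degree zero, by setting $\theta=\xi^\perp/|\xi|$. On such functions,
\begin{equation}\label{ang}
|\xi|\,\partial_\xi=\theta\,\partial_\vartheta .
\end{equation}
For real $2\times2$ matrices $M(x,\theta)$ and $A(x,y,\theta)$, and for $g\in L^2(K)$, define
\begin{align*}
T_Mg(\xi)&=\frac1{2\pi}\int e^{-\i x\cdot\xi}M(x,\theta)g(x)\,\d x,\\
e_A(g;\xi)&=\frac1{4\pi^2}\iint e^{\i(x-y)\cdot\xi}\,\overline{g(x)}^{\,T}A(x,y,\theta)g(y)\,\d x\,\d y,
\qquad E_A(g)=\int e_A(g;\xi)\,\d\xi .
\end{align*}
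Note that
\begin{equation}\label{prod}
e_A=\overline{T_Ng}\cdot T_Mg\qquad\text{if } A(x,y,\theta)=N(x,\theta)^TM(y,\theta).
\end{equation}
In particular, $E_{\Id}(g)=\|g\|^2$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem_forms}
Let $A\in C^3$.

(a) We have $\int|e_A(g;\xi)|\,\d\xi\le C\|A\|_{C^3}\|g\|^2$, with $C$ depending only on $K$. By \eqref{prod}, it follows that $\|T_Mg\|\le C\|M\|_{C^3}\|g\|$.

(b) If $A(x,x,\theta)=0$ on $K\times S^1$, and $g_n\to0$ weakly in $L^2(K)$, then $E_A(g_n)\to0$.
\end{lemma}

\section{Linearization}\label{sec_lin}
Let $u_j$ correspond to $(a_j,f_j)$ by \eqref{u}, $j=1,2$, and put $g=(a_2-a_1,f_2-f_1)^T$. Subtracting the transport equations and using $\theta\cdot\partial_xBa_2=-a_2$, we get
\[
\theta\cdot\partial_x\big(e^{-Ba_2}(u_2-u_1)\big)=\tilde wg,\qquad \tilde w:=e^{-Ba_2}(-u_1,1).
\]
Integration over a half-line and over a whole line gives
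\begin{align}
(u_2-u_1)(x,\theta)&=e^{Ba_2(x,\theta)}\int_{-\infty}^0(\tilde wg)(x+t\theta,\theta)\,\d t,\label{du}\\
X_{a_2}f_2-X_{a_1}f_1&=\I_{\tilde w}g.\label{dX}
\end{align}
Letting the two pairs merge, we recover the linearization of $X_af$ computed in \cite{S}:
\[
\delta X_{a,f}=\I_w,\qquad w=e^{-Ba}(-u,1).
\]

\section{The linear problem with general weights}\label{sec_gen}
\subsection{Formulation}
For $w\in C^5$, set
\[
M(x,\theta)=\begin{pmatrix}w_1(x,\theta)&w_2(x,\theta)\\ w_1(x,-\theta)&w_2(x,-\theta)\end{pmatrix},\qquad W=\det M .
\]
Let $h=\I_wg$. Its Fourier transform in $p$ is
\[
\hat h(\lambda,\theta)=\int e^{-\i\lambda x\cdot\theta^\perp}w(x,\theta)g(x)\,\d x .
\]
Since $\xi=-|\xi|\theta^\perp$, the two components of $2\pi T_Mg(\xi)$ are $\hat h(-|\xi|,\theta)$ and $\hat h(|\xi|,-\theta)$. Thus $T_Mg=0$ if and only if $\I_wg=0$, and in polar coordinates we find
\begin{equation}\label{slice}
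\int(1+|\xi|^2)|T_Mg|^2\,\d\xi=\frac1{4\pi^2}\iint|\lambda|(1+\lambda^2)|\hat h|^2\,\d\lambda\,\d\vartheta\le\|\I_wg\|^2_{H^{3/2}(Z)} .
\end{equation}

Introduce the following vector field on $\R^2\times S^1$:
\[
\V=(\partial_\vartheta W)\,\theta\cdot\partial_x-(\theta\cdot\partial_xW)\,\partial_\vartheta .
\]
By \eqref{ang}, for any function $b(x,\theta)$,
\begin{equation}\label{ham}
\V b=|\xi|\,(\partial_\xi W\cdot\partial_xb-\partial_xW\cdot\partial_\xi b).
\end{equation}
Hence $\V W=0$. Up to parameterization, the orbits of $\V$ in $\{W=0\}$ are the zero bicharacteristics of the Hamiltonian $W(x,\xi^\perp/|\xi|)$, with the length of $\xi$ disregarded. The next definition therefore agrees with \cite[Definition~4.1]{S}.

\begin{definition}
The set $K$ is \emph{non-trapping} for $W$ if no complete orbit of $\V$ is contained in $\Sigma:=\{(x,\theta)\in K\times S^1;\ W(x,\theta)=0\}$.
\end{definition}

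This condition involves $W$ near $K\times S^1$ only. It does not change if $W$ is multiplied by a non-vanishing function, because on $\Sigma$ the field $\V$ is multiplied by the same function.

\begin{theorem}\label{thm_lin}
Let $w\in C^5$, let $K$ be non-trapping for $W$, and let $\I_w$ be injective on $L^2(K)$. Then there are $\eps_0>0$ and $C>0$ so that $\|\tilde w-w\|_{C^5}\le\eps_0$ implies
\[
\|g\|\le C\|\I_{\tilde w}g\|_{H^{3/2}(Z)},\qquad\forall g\in L^2(K).
\]
\end{theorem}

\subsection{An escape function}
\begin{lemma}\label{lem_esc}
If $K$ is non-trapping, there is a real $q\in C_0^\infty(\R^2\times S^1)$ with $\V q>0$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of the bounded $C^4$ field $\V$. Given $z\in\Sigma$, choose $\tau\in\R$ with $\Phi_\tau(z)\notin K\times S^1$. Take $0\le\chi\in C_0^\infty$ with $\chi(z)>0$ and with support so small that $\Phi_\tau(\supp\chi)$ misses $K\times S^1$. Then $q_z=\int_0^\tau\chi\circ\Phi_{-t}\,\d t$ is a compactly supported $C^1$ function, and
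\[
\V q_z=\chi-\chi\circ\Phi_{-\tau}=\chi\quad\text{on }K\times S^1.
\]
Since $\Sigma$ is compact, a finite sum $q$ of such functions satisfies $\V q>0$ on $\Sigma$. This inequality survives a smooth approximation of $q$ in $C^1$.
\end{proof}

\subsection{The energy identity}
Let $G$ be the cofactor matrix of $M$, so that $G^TM=M^TG=W\,\Id$.

\begin{proposition}\label{pr_energy}
Fix a real scalar function $b(x,\theta)\in C^5$, and set $N=bG$. There is a real matrix $Q(x,y,\theta)\in C^3$, depending continuously on $M\in C^5$, with the following properties.

(a) If $g\in L^2(K)$ and $|\xi|T_Mg\in L^2$, then
\begin{equation}\label{energy}
E_Q(g)=2\im\int|\xi|\,\overline{T_Ng}\cdot T_Mg\,\d\xi .
\end{equation}

(b) The matrix $\sigma(x,\theta)=Q(x,x,\theta)$ is symmetric. If $v\in\R^2$ is a unit vector with $M(x,\theta)v=0$, then at $(x,\theta)$,
\begin{equation}\label{symbol}
v^T\sigma v=\V b+b\,v^TRv,
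\end{equation}
where $R(x,\theta)$ is a continuous matrix independent of $b$.
\end{proposition}

\begin{proof}
Since $N^TM=M^TN$, the matrix
\[
A(x,y,\theta)=N(x,\theta)^TM(y,\theta)-M(x,\theta)^TN(y,\theta)
\]
vanishes for $x=y$. Hence $A=\sum_j(x_j-y_j)A_j$, where
\[
A_j(x,y,\theta)=\int_0^1(\partial_{x_j}A)(y+t(x-y),y,\theta)\,\d t\in C^4 .
\]
Set $Q=\sum_j\partial_{\xi_j}(|\xi|A_j)$. It is homogeneous of degree zero in $\xi$, and the map $C^5\ni M\mapsto Q\in C^3$ is continuous.

To prove (a), consider the vector field $F_j(\xi)=|\xi|\,e_{A_j}(g;\xi)$ on $\R^2\setminus0$. Differentiating under the integral and using \eqref{prod}, we get
\[
\dv F=e_Q+\i|\xi|\,e_A=e_Q-2|\xi|\im\big(\overline{T_Ng}\cdot T_Mg\big).
\]
By Lemma~\ref{lem_forms}(a), both $\dv F$ and $F/|\xi|$ are integrable. Take cutoffs $0\le\chi_n\le1$ in $C_0^\infty(\R^2\setminus0)$, equal to $1$ for $1/n\le|\xi|\le n$, with $|\nabla\chi_n|\le C/|\xi|$. By dominated convergence,
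\[
\int\dv F\,\d\xi=-\lim_{n\to\infty}\int\nabla\chi_n\cdot F\,\d\xi=0,
\]
which is \eqref{energy}.

To prove (b), write $\partial_j=\partial_{x_j}$. On the diagonal, $A_j=(\partial_jN)^TM-(\partial_jM)^TN$. Differentiating $N^TM=M^TN$, we see that this matrix equals its transpose $M^T\partial_jN-N^T\partial_jM$. Thus $\sigma$ is symmetric. Substituting $N=bG$, we get
\[
A_j(x,x,\theta)=(\partial_jb)W\,\Id+bD_j,\qquad D_j:=(\partial_jG)^TM-(\partial_jM)^TG .
\]
At a point where $Mv=0$, we have $W=0$ and $v^TM^T=0$, and so
\[
v^TD_jv=-v^T\partial_j(M^TG)v=-\partial_jW .
\]
At such a point, therefore,
\[
v^T\sigma v=|\xi|\,\partial_\xi W\cdot\partial_xb-|\xi|\,\partial_\xi b\cdot\partial_xW+b\,v^TRv,\qquad R:=\sum_j\partial_{\xi_j}(|\xi|D_j).
\]
By \eqref{ham}, this is \eqref{symbol}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_lin}}
Take $b=e^{\gamma q}$, with $q$ from Lemma~\ref{lem_esc} and $\gamma$ so large that $\gamma\V q$ exceeds the matrix norm of $R$ on $\Sigma$. By \eqref{symbol}, $\sigma$ is positive definite on the kernel of $M$ at every point of $K\times S^1$. The compact sets
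\[
\{(x,\theta,v)\in K\times S^1\times S^1;\ v^T\sigma v+\kappa|Mv|^2\le0\}
\]
then decrease to the empty set as $\kappa\to\infty$, so one of them is empty. Hence, for some $\kappa,c>0$, the matrix $\sigma+\kappa M^TM-c\,\Id$ is positive definite near $K\times S^1$. Cutting off its square root, we obtain a real $L\in C^3$ with
\[
\sigma+\kappa M^TM=c\,\Id+L^TL\quad\text{on }K\times S^1.
\]
Apply Lemma~\ref{lem_forms}(b) to
\[
Q(x,y,\theta)+\kappa M(x,\theta)^TM(y,\theta)-c\,\Id-L(x,\theta)^TL(y,\theta).
\]
By \eqref{prod}, for every sequence $g_n\to0$ weakly in $L^2(K)$,
\begin{equation}\label{gard}
E_Q(g_n)+\kappa\|T_Mg_n\|^2=c\|g_n\|^2+\|T_Lg_n\|^2+o(1).
\end{equation}

Suppose that the theorem fails. Then there are weights $w^{(n)}\to w$ in $C^5$ and $g_n\in L^2(K)$ with $\|g_n\|=1$ and $\I_{w^{(n)}}g_n\to0$ in $H^{3/2}(Z)$. Let $M_n$, $N_n$, $Q_n$ correspond to $w^{(n)}$, all with the \emph{same} function $b$. By \eqref{slice}, $T_{M_n}g_n$ and $|\xi|T_{M_n}g_n$ tend to $0$ in $L^2$. By Lemma~\ref{lem_forms}(a), $T_{N_n}g_n$ is bounded in $L^2$, so \eqref{energy} gives $E_{Q_n}(g_n)\to0$. Since $M_n\to M$ and $Q_n\to Q$ in $C^3$, the same lemma yields
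\[
\|T_Mg_n\|\to0,\qquad E_Q(g_n)\to0 .
\]
Pass to a subsequence converging weakly to some $g\in L^2(K)$. Then $T_Mg=0$, and $g=0$ because $\I_w$ is injective. Now \eqref{gard} gives $0\ge c$, a contradiction. \qed

\section{The non-linear problem}
\subsection{Uniqueness and stability}
Let $u_0$ correspond to the background $(a_0,f_0)$ by \eqref{u}. The Hamiltonian of \cite{S} is
\[
H(x,\theta)=u_0(x,\theta)-u_0(x,-\theta),\qquad\theta=\xi^\perp/|\xi| .
\]

\begin{theorem}\label{thm_main}
Let $\Omega\supset K$ be open, let $k\ge5$, and let $Ba_0,u_0\in C^k(\Omega\times S^1)$. Assume that $K$ is non-trapping for $H$, and that $\delta X_{a_0,f_0}$ is injective on $L^2(K)$. Then there are $\eps,C,C'>0$ with the following property. If $a_j-a_0$ and $f_j-f_0$ are $C^k$ functions supported in $K$, and
\begin{equation}\label{small}
\|a_j-a_0\|_{C^k}+\|f_j-f_0\|_{C^k}\le\eps,\qquad j=1,2,
\end{equation}
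then, with $\mu=(2k-3)/(2k-1)$,
\begin{equation}\label{stab}
\begin{split}
\|a_1-a_2\|_{L^2(K)}+\|f_1-f_2\|_{L^2(K)}&\le C\|X_{a_1}f_1-X_{a_2}f_2\|_{H^{3/2}(Z)}\\
&\le C'\|X_{a_1}f_1-X_{a_2}f_2\|^{\mu}_{H^{1/2}(Z)} .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Fix a real $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$, and set
\[
w=\chi e^{-Ba_0}(-u_0,1),\qquad\tilde w=\chi e^{-Ba_2}(-u_1,1),\qquad g=(a_2-a_1,f_2-f_1)^T .
\]
On $L^2(K)$, we have $\I_w=\delta X_{a_0,f_0}$. Near $K\times S^1$,
\[
W=-e^{-Ba_0(x,\theta)-Ba_0(x,-\theta)}H .
\]
Thus $w$ satisfies the assumptions of Theorem~\ref{thm_lin}.

Let $\eps\le1$. By \eqref{small}, $B(a_j-a_0)=O(\eps)$ in $C^k$ over bounded sets. Apply \eqref{du} to the pairs $(a_0,f_0)$ and $(a_1,f_1)$. The integrand is then $e^{-Ba_1}(f_1-f_0-u_0(a_1-a_0))$, which is supported over $K$ and is $O(\eps)$ in $C^k$. So $u_1-u_0=O(\eps)$ in $C^k$ over a neighborhood of $\supp\chi$, and therefore $\|\tilde w-w\|_{C^k}\le C\eps$.

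By \eqref{dX}, $h:=X_{a_2}f_2-X_{a_1}f_1=\I_{\tilde w}g$. For small $\eps$, Theorem~\ref{thm_lin} gives the first inequality in \eqref{stab}. Since $\tilde wg$ is bounded in $C^k$ and supported over $K$, we also have $\|h\|_{H^k(Z)}\le C$. As $3/2=\mu/2+(1-\mu)k$, H\"older's inequality applied to $\hat h$ yields
\[
\|h\|_{H^{3/2}(Z)}\le\|h\|_{H^{1/2}(Z)}^\mu\|h\|_{H^k(Z)}^{1-\mu},
\]
and the second inequality follows.
\end{proof}

\begin{remark}
In \cite[Theorem~5.1]{S}, $\Omega$ is pseudo-convex, which by definition implies that $K$ is non-trapping. The smallness condition there is imposed on $B(a_j-a_0)$ and $B(f_j-f_0)$. Since $\theta\cdot\partial_xB\phi=-\phi$, that condition in $C^{k+1}$ implies \eqref{small}, up to a constant factor. So the theorem of \cite{S} holds with any number of derivatives greater than five, and $\mu\to1$ as that number grows.
\end{remark}

\begin{remark}
Suppose that the $a_j-a_0$ are supported in a compact set $K_1\subset K$; compare with \cite[Remark~5.1]{S}. Then only $K_1$ needs to be non-trapping, and injectivity is needed only for $g$ with $\supp g_1\subset K_1$. Indeed, take a real $\rho\in C^3$ whose zero set is $K_1$, and let $D=\operatorname{diag}(\rho(x),0)$. Then $T_Dg=0$ for all such $g$. If $x\in K$ and $Mv=Dv=0$ with $v\neq0$, then $v_1\ne0$ because $w_2>0$, and hence $x\in K_1$. The proof of Theorem~\ref{thm_lin} now applies with $M^TM+D^2$ in place of $M^TM$, and with an escape function for $K_1$.
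\end{remark}

\subsection{On the regularity of the background}\label{sec_reg}
The statement in \cite{S} requires $Ba_0$ and $Bf_0$ to be $C^k$, and its proof uses that $u_0$ is then $C^k$ too. We have written this property of $u_0$ as the hypothesis, in place of the one on $Bf_0$, which we do not need.

The property holds if $a_0,f_0\in C^k$. Splitting the integrals in \eqref{u} at the interfaces shows that it also holds for the piecewise smooth pairs of \cite[Proposition~5.1]{S}, whose interfaces are disjoint and transversal to the lines through $\Omega$. If $a_0\ne0$ on $K$, it follows near $K$, with one derivative less, from the regularity of $Ba_0$, $Bf_0$ and the Hamiltonian itself, because
\[
\theta\cdot\partial_xH=2f_0-a_0\big(u_0(x,\theta)+u_0(x,-\theta)\big).
\]

Backgrounds with a rough $u_0$ are covered neither by our proof nor by that in \cite{S}. Some condition of this kind has to be understood in the original statement: smoothness of $Ba_0$ and $Bf_0$ alone does not make $H$ differentiable, and the hypothesis on its flow may then have no meaning.

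\begin{example}
Let $0\le\chi\in C_0^\infty(\{|x|<1\})$ equal $1$ near $0$, let $\Omega$ be the unit disk centered at $(10,0)$, and set
\[
a_0=\chi(x)(x_1-x_2)_+^{-1/2},\qquad f_0=\chi(x)(-x_1-x_2)_+^{-1/2}.
\]
The lines meeting both $\Omega$ and $\supp\chi$ are transversal to $x_1=\pm x_2$, so $Ba_0$ and $Bf_0$ are smooth in $\Omega\times S^1$. Take $x=(10,p)$, $\theta=(1,0)$, and let $\alpha(p)=\int a_0(t,p)\,\d t$. By \eqref{u}, the difference between $H$ and the smooth function $e^{-\alpha(p)}\int f_0(t,p)\,\d t$ vanishes for $p\ge0$. For small $p<0$, it equals
\[
e^{-\alpha(p)}\int_p^{-p}\frac{e^{2\sqrt{t-p}}-1}{\sqrt{-p-t}}\,\d t=2\pi e^{-\alpha(0)}|p|\,(1+o(1)).
\]
Thus $H$ is not differentiable at $p=0$.
\end{example}

\appendix
\section{Proof of Lemma~\ref{lem_forms}}
Multiplying $A$ by a fixed cutoff equal to $1$ on $K\times K$, we may assume that it has compact support. Write
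\[
A(x,y,\theta)=\iint e^{\i(\eta\cdot x+\zeta\cdot y)}s(\eta,\zeta,\theta)\,\d\eta\,\d\zeta,
\]
and let $s_m(\eta,\zeta)$ be the Fourier coefficients of $s$ with respect to $\vartheta$. The function $(1+|\eta|^2+|\zeta|^2+m^2)^{-3}$ is integrable over $\R^4\times\mathbf{Z}$. The Cauchy--Schwarz inequality and the Plancherel theorem therefore give
\begin{equation}\label{wiener}
\iint\sup_\theta|s|\,\d\eta\,\d\zeta\le\sum_m\iint|s_m|\,\d\eta\,\d\zeta\le C\|A\|_{H^3}\le C'\|A\|_{C^3}.
\end{equation}
With $\hat g=T_{\Id}g$ the unitary Fourier transform, and with $s$ regarded as homogeneous in $\xi$,
\begin{equation}\label{eA}
e_A(g;\xi)=\iint\overline{\hat g(\xi+\eta)}^{\,T}s(\eta,\zeta,\xi)\,\hat g(\xi-\zeta)\,\d\eta\,\d\zeta .
\end{equation}
Integrate in $\xi$ and use the Cauchy--Schwarz inequality and \eqref{wiener} to get (a).

To prove (b), note that $A(x,x,\theta)=\iint e^{\i(\eta+\zeta)\cdot x}s\,\d\eta\,\d\zeta$ vanishes for $x\in K$. The computation leading to \eqref{eA}, applied to this matrix, gives
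\[
0=\iint\overline{\hat g(\xi+\eta+\zeta)}^{\,T}s(\eta,\zeta,\xi)\,\hat g(\xi)\,\d\eta\,\d\zeta .
\]
Integrate \eqref{eA} in $\xi$, make the change $\xi\mapsto\xi+\zeta$, and subtract the integral of the last identity. We get
\[
|E_A(g_n)|\le\|g_n\|\iint\big\|\big(s(\eta,\zeta,\cdot+\zeta)-s(\eta,\zeta,\cdot)\big)\hat g_n\big\|\,\d\eta\,\d\zeta .
\]
Fix $(\eta,\zeta)$. The multiplier in the parentheses is bounded by $2\sup_\theta|s|$, and it tends to $0$ as $|\xi|\to\infty$ because $s$ is continuous in $\theta$. The sequence $\hat g_n$ is bounded in $L^2$. Since $K$ is compact, it is also uniformly bounded and tends to $0$ pointwise, hence in $L^2_{\rm loc}$. So the integrand tends to $0$, and (b) follows from \eqref{wiener} by dominated convergence. \qed

\end{document}
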